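\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{Poisson Spacings for the Eigenvalues of Hecke Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spacings between the eigenvalues of $T_n$ on cusp forms of large
weight for $SL_2(\Z)$, when $n$ is a typical integer composed of primes up to
a fixed bound $y$. For each $m$, the $m$--level correlations are those of a
Poisson process once $y$ is large enough. As $y$ grows, the distribution of
consecutive gaps tends to the exponential law, and so does that of the
smallest gap. The results are unconditional.
\end{abstract}

\maketitle

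\section{Introduction and statement of results}

Let $H_k$ be the basis of normalized Hecke eigenforms
$$
f(z)=\sum_{n\ge 1} a_f(n)\,n^{(k-1)/2}e(nz)
$$
for the cusp forms of even weight $k$ on $SL_2(\Z)$, and put
$N=\#H_k\sim k/12$. The numbers $a_f(n)$, $f\in H_k$, are the eigenvalues of
$n^{(1-k)/2}T_n$. For a prime $p$, Deligne's theorem allows us to write
$a_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$. Gouv\^ea \cite{G}
observed that in level one $\theta_f(p)$ is never $0$ or $\pi$, so the Hecke
relations take the form
\begin{equation}\label{hecke}
a_f\Big(\prod_p p^{j_p}\Big)=\prod_p\frac{\sin (j_p+1)\theta_f(p)}{\sin\theta_f(p)} .
\end{equation}

Conrey, Duke and Farmer \cite{CDF} and Serre \cite{Se2} proved that, for fixed
$p$ and $k\to\infty$, the angles $\theta_f(p)$ become equidistributed for the
measure
$$
d\mu_p=\frac2\pi\Big(1+\frac1p\Big)
\frac{\sin^2\theta}{(1-\frac1p)^2+\frac4p\sin^2\theta}\,d\theta .
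$$
Sarnak \cite{Sa} had found the same law for Maass forms. The reason is that,
by the trace formula, $N^{-1}\sum_f a_f(n)$ tends to $n^{-1/2}$ if $n$ is a
square and to $0$ otherwise. This limit is multiplicative in $n$, so the angles
at finitely many fixed primes are jointly equidistributed for $\prod\mu_p$.
This determines the limiting density of the spectrum of every $T_n$.

The next question is how the eigenvalues are spaced. They are expected to
behave like independent random points, without the repulsion seen in random
matrices. Gamburd, Jakobson and Sarnak \cite{GJS} found this Poisson behavior
numerically for Hecke operators on the sphere, and the question is posed for
cusp forms of growing level in \cite{BS}. For the Laplacian on an arithmetic
surface there is the same expectation, supported by the heuristics of
\cite{BLS} and the variance estimates of \cite{LS}. The trace formula falls far
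short of deciding it. The mean spacing is of order $1/k$, while the effective
equidistribution theorem of Murty and Sinha \cite{MS} counts eigenvalues only
in intervals longer than about $1/\log k$; see also \cite{SZ}.

In this paper we prove the Poisson law for typical Hecke operators built from a
fixed finite set of primes. Let $\mathcal N_y$ be the set of positive integers
with no prime factor larger than $y$. The words \emph{density} and \emph{mean}
always refer to the integers $n\le X$ in $\mathcal N_y$, as $X\to\infty$.

As usual, the spectrum must first be rescaled to have constant density. Let
$F=F_y$ be the distribution function of
\begin{equation}\label{model}
\Lambda=\prod_{p\le y}\frac{\sin\phi_p}{\sin\theta_p},
\end{equation}
where $\theta_p$ has law $\mu_p$, $\phi_p$ is uniform modulo $2\pi$, and all
these variables are independent. Put
$$
x_f=x_f(n)=F(a_f(n)),
$$
and let $x_1\le\dots\le x_N$ be these numbers in increasing order. Note that
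$F$ depends on neither $n$ nor $k$.

\begin{theorem}
For every $\varepsilon>0$ there is a $y_0$ with the following property. If
$y\ge y_0$ is fixed, then the upper density of those $n\in\mathcal N_y$ for
which
$$
\sup_{s\ge0}\Big|\frac1N\#\Big\{j<N:\ x_{j+1}-x_j>\frac sN\Big\}-e^{-s}\Big|>\varepsilon
$$
tends to $0$ as $k\to\infty$.
\end{theorem}

In particular there are Hecke operators $T_{n_k}$, with the largest prime
factor of $n_k$ growing as slowly as we please, whose gap distribution in
weight $k$ converges to $e^{-s}ds$.

For a correlation of given order no $\varepsilon$ is needed. Let
$U=(0,\frac12)\cup(\frac12,1)$; the omitted point $\frac12$ corresponds to the
eigenvalue $0$. For a continuous function $\Psi$ of compact support in
$U\times\R^{m-1}$, put
$$
R_\Psi(n)=\frac1N\sums_{f_1,\dots,f_m}
\Psi\big(x_{f_1},\,N(x_{f_2}-x_{f_1}),\dots,N(x_{f_m}-x_{f_1})\big).
$$
A star means that the sum is over distinct elements of $H_k$.

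\begin{theorem}
For every $m\ge1$ there is a $y_0$ such that, for each fixed $y\ge y_0$ and
each $\Psi$ as above, the mean of $|R_\Psi(n)-\int\Psi|^2$ over
$n\in\mathcal N_y$ tends to $0$ as $k\to\infty$.
\end{theorem}

The method also works far below the mean spacing. Fix a compact interval
$I\subset U$ of length $|I|>0$. Let $\gamma(n)$ be the least value of
$|x_f-x_g|$ with $f\ne g$ and $x_f,x_g\in I$, or $\infty$ if there is no such
pair.

\begin{theorem}
For every $s,\varepsilon>0$ there is a $y_0$ such that, for each fixed
$y\ge y_0$ and all large $k$, the set of $n\in\mathcal N_y$ with
$|I|\,N^2\gamma(n)>s$ has a density, and this density is within $\varepsilon$
of $e^{-s}$.
\end{theorem}

Thus the closest pair is at distance of order $N^{-2}$. For a random real
symmetric matrix the corresponding order is $N^{-3/2}$.

To our knowledge, no Poisson spacing law has previously been proved for the
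spectra of the operators $T_n$ on these spaces. We do not settle the question
for a single fixed operator such as $T_2$. In our theorems $X$ tends to
infinity before $k$ does, and we give no bound for the size of $n$ or for
$y_0$.

The proofs run as follows. By \eqref{hecke} and Kronecker's theorem, an average
over the exponent $j_p$ is an integral over the closed subgroup of a torus
generated by the angles at $p$. This is a familiar device; Booker \cite{Bo}, for
example, uses it to study sign patterns of the coefficients of several forms.
The difficulty is that we do not know the subgroup. It could be a circle,
however large $N$ is. We show that even then the nonlinearity of $\log|\sin\phi|$
produces a little Fourier decay, uniformly in the subgroup, provided that no
angle, and no sum or difference of two angles, is a rational multiple of
$\pi$. Congruences and the Noetherian property of the $2$--adic Hecke algebra
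give a finite set of primes, \emph{independent of the weight}, within which
any $t$ distinct eigenforms meet this condition many times. So any $t$ distinct
eigenvalues have a joint density, and these densities are equicontinuous. The
weak convergence proved in \cite{CDF} and \cite{Se2} then improves to uniform
convergence of densities, which controls all scales at once.

\section{Preliminary lemmas}

Put $A_f(p)=p^{(k-1)/2}a_f(p)$, an algebraic integer. We use the classical fact
that level one carries only one system of eigenvalues modulo $2$ and only one
modulo $3$ (see \cite{Se1}). That is, for $\ell\in\{2,3\}$ and $p\ne\ell$,
\begin{equation}\label{cong}
A_f(p)\equiv 1+p\quad\text{modulo every prime above $\ell$.}
\end{equation}

\begin{lemma}
Let $p\equiv1\pmod 3$ be prime and let $f,g\in H_k$. Then
$\theta_f(p)\notin\pi\Q$. If $a_f(p)\neq a_g(p)$, then also
$\theta_f(p)\pm\theta_g(p)\notin\pi\Q$.
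\end{lemma}

\begin{proof}
The roots of $X^2-A_f(p)X+p^{k-1}$ are
$\alpha_f=p^{(k-1)/2}e^{i\theta_f(p)}$ and $\bar\alpha_f$. By \eqref{cong} this
polynomial is $(X-1)^2$ modulo every prime above $2$ or $3$. Hence
$\alpha_f,\bar\alpha_f,\alpha_g,\bar\alpha_g$ are all $1$ modulo such primes.
If the quotient of two of them is a root of unity, its order is both a power
of $2$ and a power of $3$, so the two are equal.

Thus $\theta_f(p)\in\pi\Q$ would give $\alpha_f=\bar\alpha_f$, contrary to
$0<\theta_f(p)<\pi$. Likewise $\theta_f(p)\pm\theta_g(p)\in\pi\Q$ would give
$\alpha_f\in\{\alpha_g,\bar\alpha_g\}$, and so $a_f(p)=a_g(p)$.
\end{proof}

We say that a prime $p$ \emph{separates} $f_1,\dots,f_t\in H_k$ if
$p\equiv1\pmod3$ and the numbers $a_{f_1}(p),\dots,a_{f_t}(p)$ are distinct.

\begin{lemma}
Given $t\ge1$ and $z>0$, there is a finite set $B$ of primes larger than $z$
such that, for every $k$, any $t$ distinct forms in $H_k$ are separated by some
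$p\in B$.
\end{lemma}

\begin{proof}
First let $f_1,\dots,f_t\in H_k$ be given and distinct. Rajan \cite{R} proved
that if two newforms of weight at least $2$, one of them without complex
multiplication, have equal $p$th coefficients for a set of primes of positive
upper density among all primes, then one is a twist of the other by a
Dirichlet character. Forms of level one have no complex multiplication and no
nontrivial twists of level one. Hence some prime $p>z$ separates
$f_1,\dots,f_t$.

To make the choice uniform, fix an embedding
$\overline\Q\to\overline\Q_2$. Let $\mathbb T$ be the $2$--adic Hecke algebra
of level one: the inverse limit, over $K$, of the $\Z_2$--algebras generated by
the Hecke operators at odd primes acting on the direct sum of the spaces of
modular forms of weight at most $K$. It is a finite product of complete
Noetherian local rings (see \cite[\S2]{E}). By \eqref{cong} it is local, with
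residue field $\mathbb F_2$, so it is a quotient of $\Z_2[[Y]]$ for some finite
list $Y$ of variables. Lift $T_p$ to $\tau_p\in\Z_2[[Y]]$. Each eigenform $f$,
of any weight, defines a point $Y_f$ of the open unit polydisc with
$\tau_p(Y_f)=A_f(p)$ for all odd $p$.

In the Noetherian ring $\Z_2[[Y^{(1)},\dots,Y^{(t)}]]$ consider the series
$$
D_p=\prod_{\mu<\nu}\big(\tau_p(Y^{(\mu)})-\tau_p(Y^{(\nu)})\big),
\qquad p>z,\quad p\equiv1\pmod3 .
$$
The ideal which they generate is generated by those with $p$ in some finite
set $B$. If no prime of $B$ separated $f_1,\dots,f_t$, every element of this
ideal would vanish at $(Y_{f_1},\dots,Y_{f_t})$. Then no prime $p>z$ would
separate these forms, contrary to the first paragraph.
\end{proof}

The characters of the group $(\R^\times)^t$ are
$$
\chi_{e,\xi}(\lambda_1,\dots,\lambda_t)
=\prod_{\nu=1}^t\sgn(\lambda_\nu)^{e_\nu}|\lambda_\nu|^{i\xi_\nu},
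\qquad e\in\{0,1\}^t,\quad \xi\in\R^t .
$$
We give them the value $0$ when some $\lambda_\nu=0$, and we write
$|\xi|=\max|\xi_\nu|$.

We need Nazarov's form of Tur\'an's lemma \cite{N}. There is an absolute
constant $C$ such that, if $P$ is a polynomial with at most $r$ nonzero terms
and $E$ is a subset of the unit circle of measure $|E|>0$, then every
coefficient of $P$ has modulus at most
\begin{equation}\label{naz}
(C/|E|)^{r}\,\sup_E|P| .
\end{equation}
The degree of $P$ does not appear here. This is the source of the uniformity in
the next lemma.

\begin{lemma}
For each $t\ge1$ there is a $\delta_t\in(0,1]$ such that
$$
J=\int_0^{2\pi}e^{ibu}\,
\chi_{e,\xi}\big(\sin(m_1u+\beta_1),\dots,\sin(m_tu+\beta_t)\big)\,du
\ \ll\ (1+|\xi|)^{-\delta_t}
$$
for all integers $b$ and $0<m_1<\dots<m_t$, all real $\beta_\nu$, and all
$e,\xi$. The implied constant depends only on $t$.
\end{lemma}

\begin{proof}
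We first show that
\begin{equation}\label{top}
J\ll|\xi_t|^{-1/2^{t+1}}\qquad\text{if }|\xi_t|\ge1 .
\end{equation}
The integrand is $\pm e^{i\Phi(u)}$, where
$$
\Phi(u)=bu+\sum_\nu\xi_\nu\log|\sin(m_\nu u+\beta_\nu)|
$$
and the sign changes only at zeros of the sines. Put $z=e^{2iu}$ and
$w_\nu=e^{2i\beta_\nu}$. Since $\cot x=-i-2ie^{2ix}/(1-e^{2ix})$, we have
$$
\Phi'(u)=c_0+\sum_{\nu=1}^t c_\nu\frac{w_\nu z^{m_\nu}}{1-w_\nu z^{m_\nu}},
\qquad c_\nu=-2i\xi_\nu m_\nu\quad(\nu\ge1),
$$
for some constant $c_0$. Clearing denominators gives
$$
P(z):=\Phi'(u)\prod_\nu(1-w_\nu z^{m_\nu})
=\sum_{V\subset\{1,\dots,t\}}\Big(c_0-\sum_{\nu\in V}c_\nu\Big)
\prod_{\nu\in V}(-w_\nu z^{m_\nu}),
$$
a polynomial with at most $2^t$ terms. Let $M$ be the largest modulus of its
coefficients. Its constant term is $c_0$. The sets $V$ which contribute to the
coefficient of $z^{m_\nu}$ are $\{\nu\}$ and certain subsets of
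$\{1,\dots,\nu-1\}$. By induction on $\nu$ we get $c_\nu\ll M$ for every $\nu$.
In particular $M\gg m_t|\xi_t|$.

Let $W=m_t|\xi_t|^{1/2}$. Wherever $|\Phi'|<W$ we have
$|P|\le2^tW\ll M|\xi_t|^{-1/2}$. By \eqref{naz}, these $u$ form a set of
measure $O(|\xi_t|^{-1/2^{t+1}})$.

Next, $\Phi''(u)\prod_\nu\sin^2(m_\nu u+\beta_\nu)$ is a trigonometric
polynomial of degree at most $2tm_t$. So, apart from finitely many points, the
set where $|\Phi'|\ge W$ is a union of $O(m_t)$ intervals on which no sine
vanishes and $\Phi'$ is monotone. By van der Corput's first derivative test,
each of them contributes $O(1/W)$ to $J$. Together they contribute
$O(|\xi_t|^{-1/2})$. This proves \eqref{top}, and with it the case $t=1$.

Now let $t\ge2$, and assume the lemma for $t-1$ with exponent
$\delta=\delta_{t-1}$. We may suppose $A=|\xi|\ge1$. If
$|\xi_t|\ge A^{\delta/4}$, then \eqref{top} suffices. Otherwise
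$\max_{\nu<t}|\xi_\nu|=A$, and we expand the last factor in a Fourier series.
Put $g(x)=\sgn(\sin x)^{e_t}|\sin x|^{i\xi_t}$ and $Q=1+|\xi_t|$. Then
$$
\int_0^{2\pi}|g(x+v)-g(x)|\,dx\ll(Q|v|)^{1/2}.
$$
This is trivial if $Q|v|\ge\frac14$. Otherwise, discard the $x$ with
$|\sin x|<(Q|v|)^{1/2}$ and use $|g'(x)|\le Q/|\sin x|$ on the rest.

It follows that the Fej\'er mean $g_H$ of order $H$ satisfies
$\|g-g_H\|_1\ll(Q/H)^{1/2}$. It has at most $2H+1$ terms, with coefficients of
modulus at most $1$. Replace $g(m_tu+\beta_t)$ by $g_H(m_tu+\beta_t)$ in $J$.
Each term gives an integral of the same kind, with $t-1$ sines and a new value
of $b$. Therefore
$$
J\ll(Q/H)^{1/2}+HA^{-\delta}.
$$
The choice $H=\lceil A^{\delta/2}\rceil$ gives $J\ll A^{-\delta/8}$.
\end{proof}

\begin{lemma}
Suppose that $p$ separates $f_1,\dots,f_t$. Let $G$ be the closed subgroup of
$(\R/2\pi\Z)^t$ generated by $(\theta_{f_1}(p),\dots,\theta_{f_t}(p))$, with
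Haar probability measure $d\phi$. Then
$$
\Big|\int_G\chi_{e,\xi}(\sin\phi_1,\dots,\sin\phi_t)\,d\phi\Big|
\le C_t(1+|\xi|)^{-\delta_t},
$$
where $C_t$ depends only on $t$.
\end{lemma}

\begin{proof}
By Lemma 1, the characters $\phi_\nu$ and $\phi_\nu\pm\phi_\mu$ $(\mu\ne\nu)$
have infinite order on $G$. Hence they are nontrivial on the identity component
of $G$, which is a torus of finite index. A lattice is not a finite union of
sublattices of smaller rank, so there is a homomorphism
$u\mapsto(m_1u,\dots,m_tu)$ from the circle to $G$ on which none of these
characters is trivial. The integers $|m_\nu|$ are then positive and distinct.

By invariance of Haar measure, our integral is the average over $\beta\in G$ of
$$
\frac1{2\pi}\int_0^{2\pi}
\chi_{e,\xi}\big(\sin(m_1u+\beta_1),\dots,\sin(m_tu+\beta_t)\big)\,du .
$$
The identity $\sin x=\sin(\pi-x)$ lets us make every $m_\nu$ positive. After
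reordering, Lemma 3 applies.
\end{proof}

\section{Proofs of the theorems}

Fix $y$ and $k$ for the moment. For $p\le y$ let $G_p$ be the closed subgroup
of $(\R/2\pi\Z)^{H_k}$ generated by $\theta(p)=(\theta_f(p))_f$. Let
$\Omega=\prod_{p\le y}G_p$, write its points as $(\phi_{f,p})$, and let
$\mathbf E$ denote integration against its Haar probability measure.

To $n=\prod p^{j_p}\in\mathcal N_y$ we attach the point
$\omega(n)=((j_p+1)\theta(p))_p$ of $\Omega$. These points are equidistributed.
Indeed, a nontrivial character of $\Omega$ takes at $\omega(n)$ the value
$\prod z_p^{j_p+1}$, where $|z_p|=1$ and some $z_p\ne1$. Summing first over
that $j_p$ shows that its sum over $n\le X$ is $O_{k,y}((\log X)^{\pi(y)-1})$,
with a constant depending also on the character. The number of terms has order
$(\log X)^{\pi(y)}$.

By \eqref{hecke}, $a_f(n)$ is the value at $\omega(n)$ of the continuous
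function
$$
\Lambda_f=\prod_{p\le y}\frac{\sin\phi_{f,p}}{\sin\theta_f(p)} .
$$
From now on we regard $x_f=F(\Lambda_f)$ and $R_\Psi$ as continuous functions
on $\Omega$. Means over $n$ of continuous functions of the $x_f$ are then given
by $\mathbf E$. All three theorems rest on the following statement.

\begin{proposition}
For every $t\ge1$ there is a $y_1(t)$ such that the following holds for each
fixed $y\ge y_1(t)$. There are continuous functions $\rho_{k,t}$ on $U^t$ with
$$
N^{-t}\sums_{f_1,\dots,f_t}\mathbf E\,\psi(x_{f_1},\dots,x_{f_t})
=\int_{U^t}\psi(x)\rho_{k,t}(x)\,dx
$$
for every bounded Borel function $\psi$ vanishing outside $U^t$. As
$k\to\infty$, $\rho_{k,t}\to1$ uniformly on compact subsets of $U^t$.
\end{proposition}

\begin{proof}
Choose an integer $L$ with $L\delta_t\ge t+1$. Applying Lemma 2 repeatedly, we
get disjoint finite sets of primes $B_1,\dots,B_L$, each with the property
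stated there. Take $y_1(t)$ larger than all their elements, and with
$y_1(t)\ge y_1(t-1)$ if $t>1$.

Let $\sigma_k$ be $N^{-t}$ times the sum, over distinct $f_1,\dots,f_t$, of the
laws of $(\Lambda_{f_1},\dots,\Lambda_{f_t})$, restricted to $(\R^\times)^t$.
Its Fourier transform at $\chi=\chi_{e,\xi}$ is
$$
\hat\sigma_k(\chi)=N^{-t}\sums_{f_1,\dots,f_t}\ \prod_{p\le y}
\frac{\mathbf E\,\chi(\sin\phi_{f_1,p},\dots,\sin\phi_{f_t,p})}
{\chi(\sin\theta_{f_1}(p),\dots,\sin\theta_{f_t}(p))} .
$$
Each factor has modulus at most $1$. Each tuple is separated by at least $L$
primes $p\le y$. For such a prime the numerator is the integral in Lemma 4,
because Haar measure on $G_p$ projects to Haar measure on $G$. Hence
\begin{equation}\label{dom}
|\hat\sigma_k(\chi_{e,\xi})|\le C_t^L(1+|\xi|)^{-t-1}\qquad\text{for every }k .
\end{equation}
By Fourier inversion, $\sigma_k$ has a continuous density $h_{k,t}$ with
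respect to the Haar measure $\prod d\lambda_\nu/|\lambda_\nu|$.

We next find the limit of $\hat\sigma_k(\chi)$ for fixed $\chi$. Choose
$f_1,\dots,f_t$ from $H_k$ and a point from $\Omega$, uniformly and
independently. The forms are distinct with probability $1-O(1/N)$. By the
equidistribution theorem recalled in \S1, the angles $\theta_{f_\nu}(p)$, for
$\nu\le t$ and $p\le y$, converge in law to independent variables with laws
$\mu_p$. Let $b_{\nu,p}$ be integers, not all zero. Given the forms,
$$
\mathbf E\exp\Big(i\sum_{\nu,p}b_{\nu,p}\phi_{f_\nu,p}\Big)
$$
vanishes unless $\sum_\nu b_{\nu,p}\theta_{f_\nu}(p)\in2\pi\Z$ for every $p$.
This condition confines the angles to a fixed closed set of Lebesgue measure
zero, so its probability tends to $0$. Therefore the whole family
$(\theta_{f_\nu}(p),\phi_{f_\nu,p})_{\nu,p}$ converges in law to a family of
independent variables, in which the $\phi$'s are uniform.

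As a function of this family, $\chi(\Lambda_{f_1},\dots,\Lambda_{f_t})$ is
bounded, and it is continuous outside a null set of the limit law. It follows
that $\hat\sigma_k(\chi)\to\hat\sigma(\chi)$, where $\sigma$ is the law of $t$
independent copies of the variable $\Lambda$ in \eqref{model}.

By \eqref{dom} and dominated convergence, $\hat\sigma_k\to\hat\sigma$ in $L^1$.
The case $t=1$ shows that $\Lambda$ has a continuous density $h$ with respect
to $d\lambda/|\lambda|$. For general $t$, Fourier inversion gives
\begin{equation}\label{unif}
h_{k,t}(\lambda_1,\dots,\lambda_t)\to h(\lambda_1)\cdots h(\lambda_t)
\qquad\text{uniformly on }(\R^\times)^t .
\end{equation}

It remains to change variables. Each factor in \eqref{model} has a density
which is positive almost everywhere on $\R^\times$. Splitting the factors into
two nonempty groups, we may write $h=h'*h''$ almost everywhere, a convolution
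on $\R^\times$ of two such densities. Then $h\ge\min(h',1)*h''$, and the right
side is continuous and everywhere positive. So $h>0$ everywhere. Since $\Lambda$
is symmetric, $F$ is a $C^1$ diffeomorphism from $\R^\times$ onto $U$, with
derivative $h(\lambda)/|\lambda|$. Thus
$$
\rho_{k,t}\big(F(\lambda_1),\dots,F(\lambda_t)\big)
=\frac{h_{k,t}(\lambda_1,\dots,\lambda_t)}{h(\lambda_1)\cdots h(\lambda_t)},
$$
and the Proposition follows from \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $y\ge y_1(2m)$. We may assume that $\Psi$ is real. For large $k$, all the
$x_f$ which occur in a nonzero term of $R_\Psi$ lie in a fixed compact subset
of $U$. Proposition 1 and a linear change of variables give
$$
\mathbf E R_\Psi=\int\Psi(x,v_2,\dots,v_m)\,
\rho_{k,m}\Big(x,x+\frac{v_2}N,\dots,x+\frac{v_m}N\Big)\,dx\,dv
\ \longrightarrow\ \int\Psi .
$$

Now expand $R_\Psi^2$ as a sum over pairs of $m$--tuples. By the same
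calculation with $\rho_{k,2m}$, the disjoint pairs contribute
$(\int\Psi)^2+o(1)$ to $\mathbf ER_\Psi^2$. A pair which is not disjoint
involves $t<2m$ distinct forms, and its term vanishes unless the $t$
corresponding points lie within $O(1/N)$ of one another. Since $\rho_{k,t}$ is
bounded on compact sets, uniformly for large $k$, such pairs contribute
$$
\ll\sum_{t<2m}N^{-2}\cdot N^t\cdot N^{-(t-1)}\ll\frac1N .
$$
Hence $\mathbf E|R_\Psi-\int\Psi|^2\to0$.
\end{proof}

For the other two theorems we use Bonferroni's inequality: for integers
$K\ge0$ and $L\ge1$,
\begin{equation}\label{bon}
\Big|\mathbf 1_{K=0}-\sum_{r<L}(-1)^r\binom Kr\Big|\le\binom KL .
\end{equation}

\begin{proof}[Proof of Theorem 1]
Both functions of $s$ in the statement are nonincreasing and take values in
$[0,1]$. So it is enough to obtain an error of at most $\varepsilon/2$ at each
of finitely many points $s>0$, which depend only on $\varepsilon$. Fix such an
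$s$. Choose $L$ with $s^L/L!<\varepsilon/10$, and take $y\ge y_1(2L+2)$. Choose
a continuous $w:U\to[0,1]$ of compact support with $\int w>1-\varepsilon/10$.

Let $K_j$ be the number of $j'>j$ with $x_{j'}-x_j\le s/N$. For $j<N$, the gap
$x_{j+1}-x_j$ exceeds $s/N$ exactly when $K_j=0$. Put
$$
\Sigma_r=\frac1N\sum_{j}w(x_j)\binom{K_j}r,\qquad 0\le r\le L .
$$
Then $\Sigma_0=R_w$. For $r\ge1$, let $\psi^\pm$ be continuous functions of
compact support with $0\le\psi^-\le\mathbf 1_{(0,s]^r}$ and
$\psi^+\ge\mathbf 1_{[0,s]^r}$. Whether or not some of the $x_j$ coincide,
$$
R_{w\otimes\psi^-}\le r!\,\Sigma_r\le R_{w\otimes\psi^+} .
$$
The integrals of $\psi^\pm$ can be taken arbitrarily close to $s^r$. So by
Theorem 2, outside a set of $n$ whose upper density tends to $0$ as
$k\to\infty$, we have $\Sigma_r=(s^r/r!)\int w+o(1)$ for all $r\le L$. For
these $n$, \eqref{bon} gives
$$
\Big|\frac1N\sum_{j:\,K_j=0}w(x_j)-e^{-s}\int w\Big|\le\frac{2s^L}{L!}+o(1).
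$$
Replacing $w$ by $1$ changes the first term by at most $1-\Sigma_0$ and the
second by at most $1-\int w$. The index $j=N$ contributes $1/N$. The total
error is at most $2\varepsilon/5+o(1)$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Choose $L$ with $s^L/L!<\varepsilon/3$, and take $y\ge y_1(2L)$. Put
$\eta=s/(|I|N^2)$. Call a pair $\{f,g\}$ of distinct forms \emph{close} if
$x_f,x_g\in I$ and $|x_f-x_g|\le\eta$, and let $K$ be the number of close
pairs. The condition in the theorem is $K=0$.

At a boundary point of the set $\{K=0\}\subset\Omega$, either some $x_f$ is an
endpoint of $I$, or two points in $I$ are at distance exactly $\eta$. By
Proposition 1 this boundary has measure zero. So the density in question exists
and equals $\mathbf E\,\mathbf 1_{K=0}$.

For $1\le r\le L$, the number $\binom Kr$ counts sets of $r$ close pairs. By
Proposition 1, the sets of $r$ disjoint pairs contribute
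$$
(1+o(1))\,\frac{N^{2r}}{2^r\,r!}\,(2|I|\eta-\eta^2)^r=\frac{s^r}{r!}+o(1)
$$
to its expectation. Any other set of $r$ pairs forms a graph with $v<2r$
vertices and $c$ components, where $v>2c$. The sets of a given such shape
contribute
$$
O(N^v\eta^{v-c})=O(N^{2c-v})=o(1).
$$
Thus $\mathbf E\binom Kr\to s^r/r!$ for $r\le L$. By \eqref{bon},
$$
|\mathbf E\,\mathbf 1_{K=0}-e^{-s}|\le\frac{2s^L}{L!}+o(1),
$$
which is less than $\varepsilon$ for large $k$.
\end{proof}

\end{document}
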